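# Charmonium Production in High Multiplicity pp and pPb Collisions: the Exact Limit of a Geometric Explanation

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

At the LHC, the self-normalized $J/\psi$ yield at midrapidity rises faster than the self-normalized charged multiplicity, both in $pp$ [1, 2] and in $pPb$ collisions [3]. High multiplicities select collisions with a large overlap of matter, so it is natural to ask how much of this rise is due to the structure of the proton.

In [4, 5] the rise was attributed to a baryon junction, a gluon core surrounded by three effective quarks. The Glauber model was combined with the Color Evaporation Model (CEM), and different parameter sets were needed for $pp$ and $pPb$. A later simulation with fluctuating saturation scales described $D$ mesons with each of four proton shapes [6]. Another, with subnucleonic fluctuations, underestimated the $J/\psi$ rise in $pp$ [7]. ALICE has recently found that particles produced together with the $J/\psi$ also play a role [8].

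The closest general result is due to Strikman and collaborators [9, 10]. They showed that a proton with a fixed gluon profile has a maximal relative yield, reached at zero impact parameter, and that any excess calls for gluon fluctuations. To our knowledge, the amount of fluctuation that a given yield curve requires has not been determined.

In this work we determine it exactly, for any proton shape and any mechanism of soft particle production. The result is Eq. (12), a necessary and sufficient condition on the variance of the gluon overlap. This variance is fixed by $J/\psi$ photoproduction, so the condition turns HERA data into a limit on LHC yields. It has three consequences.

- The junction of [4, 5], once normalized to its own average, cannot exceed a relative yield of 2.6 at 13 TeV. The data exceed 7.
- With the fluctuations seen at HERA, no shape can give a power law steeper than about $z^{1.4}$ in the ALICE midrapidity classes, where $z$ is the relative multiplicity.
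- A junction with a fluctuating core allows faster than linear growth in both $pp$ and $pPb$ with one parameter set.

Chapter 2 describes the proton and Chapter 3 the data. Chapter 4 derives the condition, and Chapter 5 applies it to charm production. All numbers are hand evaluations of the formulas given.

## 2 The Proton Structure

### 2.1 Diffractive Scattering

During a high energy collision the proton is frozen in one configuration, with transverse gluon density $g(\mathbf s)\ge0$. We denote the average over configurations by $E$ and normalize $E\int g\,d^2s=1$. The shape, size and total strength of $g$ may all fluctuate.

In two-gluon exchange, the amplitude for $J/\psi$ photoproduction is proportional to the Fourier transform $\hat g(\mathbf q)$. The elastic and proton-dissociative cross sections, divided by the forward elastic one, are then [11, 12]

$$S_{el}=|E\hat g|^2,\qquad S_{dis}=E|\hat g|^2-|E\hat g|^2 .\tag{1}$$

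H1 fits them with [13]

$$S_{el}=e^{-Bq^2},\qquad S_{dis}=\omega\,(1+b_{pd}\,q^2/n)^{-n}.\tag{2}$$

We use the rounded values $B=4.9\ \mathrm{GeV}^{-2}$, $b_{pd}=1.8\ \mathrm{GeV}^{-2}$, $n=3.6$ and $\omega=0.29\pm0.04$.

Applying these numbers at the LHC neglects the size of the meson, dissociation into masses above 10 GeV, and the evolution in Bjorken $x$ between the two colliders. These approximations affect the numerical limits, but not the condition itself.

### 2.2 The Baryon Junction

In [5] the gluons form a Gaussian of width $r_g=0.5$ fm. Three Gaussian quarks of width $r_q=0.25$ fm lie on an equilateral triangle, at distance $a=0.65$ fm from its center. Only the orientation of the triangle fluctuates. The three parameter sets of [5] share this geometry and differ in the number of partons and in the parton cross section.

## 3 High Multiplicity pp Collisions

Consider a reference sample of cross section $\sigma$, divided into classes. Class $i$ contains a fraction $P_i$ of the events and has relative multiplicity $z_i$ and relative $J/\psi$ yield $R_i$. It therefore contains a fraction $P_iR_i$ of all the $J/\psi$. We may keep only some of the classes, so $\sum_iP_iR_i\le1$.

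**Table 1.** ALICE classes, given as $z_i$ ($P_i$ in %). SPD denotes selection at midrapidity and V0 selection at forward rapidity.

| Sample | Classes |
|---|---|
| $pp$, 13 TeV, SPD [2] | 7.13 (0.02), 6.17 (0.05), 5.37 (0.2), 4.58 (0.6), 3.78 (1.8), 2.98 (4.7), 2.11 (11), 1.23 (25), 0.60 (25), 0.23 (32) |
| $pp$, 13 TeV, V0 [2] | 4.96 (0.01), 4.33 (0.08), 3.92 (0.5), 3.03 (2.5), 2.26 (9.0), 1.41 (25), 0.76 (26), 0.40 (37) |
| $pPb$, 5.02 TeV [3] | 3.65 (1.0), 2.40 (10.9), 1.30 (39.7), 0.39 (47.2) |

At 13 TeV we take $\sigma=60$ mb, close to the cross section of the minimum bias trigger in [2]. Of the measured yields we use only that $R_i\ge z_i$ for $z_i>2$.

At 7 TeV the yields are normalized to all inelastic events, with $\sigma\simeq73$ mb [14]. The highest class has $R\simeq8$, and the event counts and trigger efficiency of [1] give $P\simeq0.028$.

We also use the benchmark curves

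$$R_i=z_i^\alpha\Big/\sum_jP_jz_j^\alpha .\tag{3}$$

They measure steepness and are not fits to the data.

## 4 Glauber Model

### 4.1 Formalism

An initial state consists of the impact parameter $\mathbf b$ and two independent configurations. We integrate over initial states with the measure

$$\int d\mu\,(\cdots)=\frac1\sigma\int d^2b\;E(\cdots).$$

Its total mass is infinite, since it includes protons that miss each other.

In the CEM, as in any collinear factorization, the gluon fusion yield $N_\psi$ is proportional to the overlap of the gluon densities. Its integral over $\mathbf b$, averaged over configurations, is the inclusive cross section $\sigma\langle N_\psi\rangle$. Hence

$$h\equiv\frac{N_\psi}{\langle N_\psi\rangle}=\sigma\int d^2s\;g(\mathbf s)\,g'(\mathbf s-\mathbf b),\qquad\int h\,d\mu=1 .\tag{4}$$

The $K$ factor, the charm mass, the hadronization fraction and the number of partons cancel. We define the mean overlap and the integrated variance,

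$$\bar h(\mathbf b)=Eh,\qquad v=\int(h-\bar h)^2d\mu=\int h^2d\mu-\int\bar h^2d\mu .\tag{5}$$

Let $p_i\ge0$ be the probability that a given initial state ends in class $i$, with $\sum_ip_i\le1$. We leave these functions arbitrary. They may contain wounded partons, saturation, color reconnection, counting noise and detector effects.

We call an explanation *geometric* if, at a fixed initial state, the presence of a $J/\psi$ does not change the $p_i$ of the classes kept. This is the case in [4, 5]. Then

$$P_i=\int p_i\,d\mu,\qquad P_iR_i=\int h\,p_i\,d\mu .\tag{6}$$

We say that $h$ *reproduces* the data if Eq. (6) holds for some choice of the $p_i$.

For any overlap $f\ge0$, and for the data, define for $r\ge0$

$$c_f(r)=\int(f-r)_+\,d\mu,\qquad c_D(r)=\sum_iP_i(R_i-r)_+ ,\tag{7}$$

where $(y)_+=\max(y,0)$. Both functions are convex, and $2\int_0^\infty c_f\,dr=\int f^2d\mu$.

Order the $K$ classes so that $R_1\ge\dots\ge R_K>0$, and put

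$$X_k=\sum_{i\le k}P_i,\qquad W_k=\sum_{i\le k}P_iR_i,\qquad\ell_k(r)=W_k-X_kr .$$

Then $c_D=\max(0,\ell_1,\dots,\ell_K)$.

### 4.2 The Yields Allowed by a Given Overlap

Rank the initial states by decreasing $h$, breaking ties by $|\mathbf b|$. Let $x$ be the measure of the states that precede a given one. The overlap becomes a non-increasing function $h^*(x)$ on $(0,\infty)$, which tends to zero. The largest fraction of the $J/\psi$ that a class of size $X$ can contain is the concave function

$$L(X)=\int_0^Xh^*dx=\min_{r\ge0}\,[\,rX+c_h(r)\,].\tag{8}$$

The minimum is attained at $r=h^*(X)$.

We now show that

$$h\text{ reproduces the data}\iff c_D\le c_h\iff W_k\le L(X_k)\ \text{ for all }k.\tag{9}$$

This is a form of the majorization theorem of Hardy, Littlewood and Pólya [15]. We include a proof because $\mu$ is infinite. The second equivalence follows from Eq. (8) and $c_D=\max(0,\ell_1,\dots,\ell_K)$.

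*Necessity.* Eq. (6) gives

$$P_i(R_i-r)=\int(h-r)\,p_i\,d\mu\le\int(h-r)_+\,p_i\,d\mu .$$

Summing over the classes with $R_i>r$ gives $c_D\le c_h$.

*Sufficiency.* The average of $h^*$ over the window $(x,x+P_1)$ is continuous in $x$. It equals $L(P_1)/P_1\ge R_1$ at $x=0$ and tends to zero at large $x$. Choose a window where it equals $R_1$, and make this window class 1.

Let $r_-\le R_1$ be the infimum of $h^*$ in the window. Every remaining state has either $h\ge R_1$ or $h\le r_-$. Remove the window from the states and class 1 from the data, and call the new functions $c_h'$ and $c_D'$.

- For $r\le r_-$, both functions have lost $P_1(R_1-r)$, so $c_D'\le c_h'$.
- For $r\ge R_1$, we have $c_D'=0\le c_h'$.
- Between these points $c_h'$ is linear and $c_D'$ is convex, so the inequality at the two ends implies it throughout.

The construction can thus be repeated for classes $2,\dots,K$, which proves Eq. (9).

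The data therefore bound $c_h$ only from below. Unless the $p_i$ are known independently, relative yields can exclude a proton shape but cannot single one out.

### 4.3 The Minimal Fluctuation

Now suppose that only the mean overlap $\bar h$ is known. Define

$$v_{\min}=2\int_0^\infty\big[c_D(r)-c_{\bar h}(r)\big]_+dr .\tag{10}$$

Jensen's inequality at each $\mathbf b$ gives $c_h\ge c_{\bar h}$. If $h$ reproduces the data, Eq. (9) also gives $c_h\ge c_D$. Therefore

$$v=2\int_0^\infty(c_h-c_{\bar h})\,dr\ \ge\ 2\int_0^\infty\big[\max(c_D,c_{\bar h})-c_{\bar h}\big]dr=v_{\min}.\tag{11}$$

For the converse we build an overlap with $c_h=\max(c_D,c_{\bar h})$, using the chord construction of Chacon and Walsh [16]. Start from $h=\bar h$ and treat the lines $\ell_1,\dots,\ell_K$ in turn.

Since $\ell_k-c_h$ is concave, the set where it is positive is empty or an interval $(r_1,r_2)$. If it is empty, do nothing. Otherwise $r_2$ is finite, because $\ell_k$ eventually becomes negative. Also $\ell_k=c_h$ at both ends. This holds even when $r_1=0$, because $\ell_k(0)=W_k\le1=c_h(0)$.

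Replace each value $h\in(r_1,r_2)$ by

$$r_2\ \text{ with probability }\ \frac{h-r_1}{r_2-r_1},\qquad r_1\ \text{ otherwise}.$$

This keeps $h\ge0$ and preserves its mean at every $\mathbf b$. For $r$ outside the interval, $(h-r)_+$ is linear in $h$ on $[r_1,r_2]$, so $c_h(r)$ does not change. Inside the interval no values of $h$ remain, so $c_h$ becomes linear and equals $\ell_k$. The step thus replaces $c_h$ by $\max(c_h,\ell_k)$.

After $K$ steps, $c_h=\max(c_D,c_{\bar h})$. This overlap reproduces the data by Eq. (9), and it gives equality in Eq. (11). Any larger variance is obtained by multiplying $h$ by an independent positive factor of mean one, which can only increase $c_h$.

We have proved the main result. **A non-negative overlap with mean $\bar h(\mathbf b)$ and variance $v$ that reproduces the data exists if and only if**

$$\boxed{\;v\ \ge\ 2\int_0^\infty\Big[\sum_iP_i(R_i-r)_+-\frac1\sigma\int d^2b\,\big(\bar h(\mathbf b)-r\big)_+\Big]_+dr\;}\tag{12}$$

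Every pair of protons that explains the data geometrically must obey Eq. (12), and no stronger condition holds for all overlaps with the given $\bar h$ and $v$. The overlap built in the converse need not be a convolution of two independent protons. For a specified proton, the exact test is Eq. (9).

### 4.4 pp Collisions

The Fourier transform of Eq. (4) is $\sigma\,\hat g\,\hat g'^*$. Since the protons are independent, its mean is $\sigma S_{el}$ and its mean squared modulus is $\sigma^2(S_{el}+S_{dis})^2$. Parseval's identity gives

$$\bar h=\sigma\!\int\!\frac{d^2q}{(2\pi)^2}\,e^{i\mathbf q\cdot\mathbf b}S_{el},\qquad v=\sigma\!\int\!\frac{d^2q}{(2\pi)^2}\big(2S_{el}S_{dis}+S_{dis}^2\big).\tag{13}$$

The same kind of integral appears in double parton scattering [12, 17]. Here it shows that every quantity in Eq. (12) is measurable.

With Eq. (2),

$$\bar h=R_0\,e^{-R_0\pi b^2/\sigma},\qquad R_0=\frac{\sigma}{4\pi B},\qquad c_{\bar h}(r)=1-u+u\ln u ,\tag{14}$$

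where $u=r/R_0\le1$, and $c_{\bar h}=0$ for $u\ge1$. The variance is

$$v=R_0B\,(0.304\,\omega+0.323\,\omega^2)\ \mathrm{GeV}^2=0.565\,R_0 .\tag{15}$$

At 13 TeV, $R_0=2.50$ and $v=1.41\pm0.24$, where the error comes from $\omega$. At 7 TeV, $R_0=3.04$ and $v=1.72$.

Restricting the integral in Eq. (12) to values above $r$ and dropping the outer positive part gives, for every $r\ge0$,

$$\sum_iP_i(R_i-r)_+^2\ \le\ v+R_0\,G(r/R_0).\tag{16}$$

Here $G(u)=\tfrac12-2u+\tfrac32u^2-u^2\ln u$ for $u\le1$, and $G=0$ otherwise. The ceiling $R_i\le R_0$ of [10] is the special case $v=0$, $r=R_0$.

For a single class, Eq. (16) gives

$$R\le R_{\max}(P)=\min_{r\ge0}\left[r+\sqrt{\frac{v+R_0\,G(r/R_0)}{P}}\,\right].\tag{17}$$

This limit is attained whenever $R_0\le R_{\max}\le1/P$. Indeed, for $R\ge R_0$ the difference $c_D-c_{\bar h}$ is concave on $[0,R]$ and vanishes at $R$. If it is positive anywhere, it is so on one interval ending at $R$. Eq. (16) at the left end of that interval is then Eq. (12).

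### 4.5 pA Collisions

For a nucleus, $g'$ is replaced by $A^{-1}\sum_jg_j(\mathbf s-\mathbf s_j)$. Take independent nucleons with position form factor $F(q)$, and write $S=S_{el}+S_{dis}$. Separating equal and different nucleons, as in [18], gives

$$E|\hat g'|^2=S/A+(1-1/A)\,S_{el}|F|^2 .$$

The mean overlap is then the Fourier transform of $\sigma S_{el}F^*$, and

$$v=\sigma\int\frac{d^2q}{(2\pi)^2}\left[S_{el}S_{dis}|F|^2+\frac{S^2-S\,S_{el}|F|^2}{A}\right].\tag{18}$$

Eqs. (9) and (12) apply unchanged.

## 5 Charm Production

### 5.1 The Rigid Junction in the CEM

The gluon core of Section 2.2 is the same in every configuration, so its overlap has $v=0$. At 13 TeV its maximum is $\sigma/4\pi r_g^2=1.91$.

The $q\bar q$ channel does not help. Let $g_q$ be the quark density normalized to one. By the Cauchy–Schwarz inequality, for all orientations and impact parameters,

$$h^{qq}\le\sigma\int g_q^2\,d^2s=\sigma\,\frac{1+2e^{-3a^2/4r_q^2}}{12\pi r_q^2}=2.58 .\tag{19}$$

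The CEM yield is a weighted average of the two channels. Hence $R_i<2.6$ for all three parameter sets and for any multiplicity formula, whereas the highest class has $R>7.13$. At 7 TeV the ceiling is 3.1, against a measured value of about 8.

The agreement found in [5] comes from the normalization. There the average yield is taken from experiment and the hadronization fraction is set separately at each energy, so $\int h\,d\mu=1$ is not imposed. A gluon fusion curve that reaches $R=8$ at 7 TeV integrates to at least $8\cdot4\pi r_g^2/\sigma=3.4$ times the measured cross section.

### 5.2 J/ψ Production with Arbitrary Fluctuations

We now allow any proton compatible with Eq. (2). Keep only the SPD classes with $z_i>2$ and use $R_i\ge z_i$. Eq. (16) at $r=0.73$ gives

$$v\ge0.77-0.37=0.40 .\tag{20}$$

Any geometric explanation of the 13 TeV data thus needs more than a quarter of the variance seen at HERA.

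At 7 TeV, Eq. (17) gives $R_{\max}(0.028)=9.6$, with the minimum near $r=1.2$. The measured $R\simeq8$ is allowed. It requires $v_{\min}\simeq1.0$ out of the available 1.72.

For the benchmarks of Eq. (3) with $\alpha\ge1$, we have $c_D\ge c_{\bar h}$ everywhere. For $\alpha=1$ this is checked at the corners $r=R_i$, which suffices because the difference is concave between them. A larger $\alpha$ increases every $W_k$, and hence $c_D$. Eq. (10) then reduces to

$$v_{\min}=\sum_iP_iR_i^2-R_0/2 .\tag{21}$$

**Table 2.** Minimal variance at 13 TeV, to be compared with $v=1.41\pm0.24$.

| $\alpha$ | 1 | 1.25 | 1.4 | 1.5 |
|---|---|---|---|---|
| SPD classes | 0.56 | 1.03 | 1.37 | 1.62 |
| V0 classes | 0.24 | 0.53 | 0.75 | 0.91 |

In the SPD classes, geometry can give at most $\alpha\simeq1.4$. The error on $\omega$ shifts this limit by about 0.1, and so does a 10% change in $\sigma$. Omitting the lowest class, where the decay electrons matter most, changes the SPD entries by at most 0.03.

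### 5.3 Particles Produced with the J/ψ

The geometric hypothesis fails if the hard process adds particles of its own [8, 19]. The same formalism tells us how many are needed.

Suppose that Eq. (6) holds only after these particles are removed, and that removing them never moves an event to a higher class. Order the classes by decreasing $z_i$, and set $z_{K+1}=0$ for events outside the sample. Let $\Delta$ be the mean decrease of the class value $z_i$ caused by the removal, averaged over $J/\psi$ events.

Before the removal, a fraction $W_k$ of the $J/\psi$ lies in the top $k$ classes. Afterwards this fraction is at most $W_k$ and, by Eq. (8), at most $L(X_k)$. Summation by parts gives

$$\Delta\ \ge\ \sum_k(z_k-z_{k+1})\,\big[W_k-L(X_k)\big]_+ .\tag{22}$$

When $W_k\ge L(X_k)$ for all $k$, equality is possible. One takes consecutive intervals of the rank $x$ as the classes after removal, and assigns the recorded classes in the same order.

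For the rigid gluon core, $L(X)=1-e^{-1.91X}$. The SPD classes with $z_i>2$ and $R_i\ge z_i$ then give $\Delta\ge0.35$. The benchmark $\alpha=1.5$ gives $\Delta\ge0.98$. An average event has about 13 charged particles in $|\eta|<1$, so these values correspond to roughly 4.5 and 13 extra particles per $J/\psi$. The two decay electrons are not enough.

### 5.4 A Junction with a Fluctuating Core

We keep the junction but let the strength of its core fluctuate, $g=\xi\bar g$. Here $\bar g$ is a Gaussian with $r_g^2=B$, and $\xi$ is log-normal with mean one, in the spirit of [20]. Then $h=\zeta\bar h$ with $\zeta=\xi\xi'$, and $\ln\zeta$ is normal with mean $-\lambda^2/2$ and variance $\lambda^2$.

The variance is $v=\tfrac12R_0(e^{\lambda^2}-1)$, and Eq. (15) fixes $\lambda=0.87$. The model matches the integrated variance from HERA, though not the $q$ dependence of $S_{dis}$.

At fixed $\zeta$, the states with $h>\kappa R_0$ fill a disc of measure $(\ln(\zeta/\kappa))_+/R_0$. This disc contains a fraction $(\zeta-\kappa)_+$ of the $J/\psi$. Averaging over $\zeta$ gives $L(X)$ in closed form:

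$$X=\frac{\lambda}{R_0}\left[\frac{e^{-\delta^2/2}}{\sqrt{2\pi}}-\delta\,Q(\delta)\right],\qquad L=Q(\delta-\lambda)-\kappa\,Q(\delta).\tag{23}$$

Here $\kappa=e^{\lambda\delta-\lambda^2/2}$, and $Q$ is the upper tail of the standard normal distribution. If the multiplicity is an increasing function of $h$, the yields are $R_k=[L(X_k)-L(X_{k-1})]/P_k$.

**Table 3.** The fluctuating junction in the SPD classes at 13 TeV.

| $z_k$ | 7.13 | 6.17 | 5.37 | 4.58 | 3.78 | 2.98 | 2.11 |
|---|---|---|---|---|---|---|---|
| $X_k$ (%) | 0.02 | 0.07 | 0.27 | 0.87 | 2.67 | 7.37 | 18.37 |
| $L(X_k)$ | 0.0055 | 0.0142 | 0.038 | 0.086 | 0.179 | 0.330 | 0.535 |
| $R_k$ | 27 | 17 | 12 | 8.0 | 5.2 | 3.2 | 1.9 |

The yield is correctly normalized and exceeds $z$ from $z\simeq3$ on, with nothing adjusted to LHC yields. This is the ideal case. Noise in the multiplicity can only lower the cumulative fractions $W_k$, and by Eq. (9) every curve with $W_k\le L(X_k)$ is obtained for some $p_i$.

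As an example, take the five V0 classes with $z_i>2$. The benchmark $\alpha=1.5$ requires

$$W_k=0.0009,\ \ 0.0071,\ \ 0.040,\ \ 0.153,\ \ 0.415 .$$

Since $L$ is concave, linear interpolation in Table 3 gives the lower bounds

$$L(X_k)\gtrsim0.0027,\ \ 0.016,\ \ 0.063,\ \ 0.19,\ \ 0.418 .$$

This proton can therefore reproduce every benchmark with $1\le\alpha\le1.5$ in those classes.

### 5.5 J/ψ Production in pA Collisions

We take lead as a uniform sphere of radius $R_A=6.62$ fm, with $\sigma\simeq210\ \mathrm{fm}^2$ [14]. In [5] the overlap is averaged over nucleon positions at each $b$, which amounts to $h=\bar h$. Smearing with the nucleon profile cannot raise the maximal thickness, so

$$R_i\le\frac{3\sigma}{2\pi R_A^2}=2.29 .\tag{24}$$

The highest class has $z=3.65$ and a faster than linear yield [3, 8], so an averaged overlap fails here too.

The nucleus of [5] is different, since the radial position of each nucleon is drawn at random between 0 and $R_A$. If this draw is uniform, as the text suggests, the thickness is $A/(2\pi R_As)$. Smeared with the two cores, its central value is $A/(4\sqrt\pi R_Ar_g)=8.9\ \mathrm{fm}^{-2}$, about four times that of a lead nucleus.

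The nucleon of Section 5.4 needs no such enhancement. Let $\boldsymbol\epsilon$ be the Gaussian smearing from the two cores, with $E\epsilon^2=4B=0.763\ \mathrm{fm}^2$, and put $y=|\mathbf b+\boldsymbol\epsilon|^2/R_A^2$. Then

$$\bar h=2.29\,E\sqrt{(1-y)_+}\ \ge\ 2.29\,E\left(1-\frac y2-\frac{y^2}2\right).$$

The inequality follows from $w(3-w^2)\le2$ with $w=\sqrt{1-y}$ when $y\le1$, and it is trivial for $y>1$.

The disc $b\le5$ fm has measure 0.374. On it, $y$ and $y^2$ average to 0.303 and 0.129, so the mean of $\bar h$ is at least 1.79.

Now select the states in this disc whose projectile strength $\xi$ exceeds a threshold. Since $\ln\xi$ has width $\lambda/\sqrt2=0.615$, this selection shows that

$$L\big(0.374\,Q(\delta)\big)\ \ge\ 0.374\times1.79\;Q(\delta-0.615).\tag{25}$$

Hence $L(0.010)\ge0.06$ and $L(0.119)\ge0.37$. In the two classes with $z_i>2$, the benchmark $\alpha=1.25$ requires $W_k=0.047$ and $0.351$. By Eq. (9), the same $B$ and $\lambda$ used in $pp$ can reproduce every benchmark with $1\le\alpha\le1.25$ in these classes.

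## 6 Conclusion

We have found the exact amount of overlap fluctuation that a geometric explanation of a relative yield curve requires, Eq. (12). It holds for any proton shape and any multiplicity mechanism, and it contains the known ceiling for rigid protons as a special case. When the hard rate is bilinear in the gluon densities, both sides of the condition are measurable.

A rigid baryon junction falls well short of the data once its yield is self-normalized, so these data do not support it. Geometry can account for the rise only through fluctuations. Those seen at HERA allow a power law up to about $z^{1.4}$ in the midrapidity classes of ALICE. A steeper rise requires particles produced with the $J/\psi$, a rate that is not bilinear, or larger fluctuations at LHC energies.

A junction with a fluctuating core allows faster than linear growth in $pp$ and $pPb$ with a single parameter set. This is an existence result, since we have not derived the class probabilities from a model of soft production or fitted the measured points. A natural next test is to evaluate Eq. (12) with the multiplicity measured in the azimuthal region transverse to the $J/\psi$ [8], where the geometric hypothesis should be most accurate.

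## References

[1] ALICE Collaboration, Phys. Lett. B 712, 165 (2012).

[2] ALICE Collaboration, Phys. Lett. B 810, 135758 (2020).

[3] ALICE Collaboration, Phys. Lett. B 776, 91 (2018).

[4] R. Terra and F. S. Navarra, Phys. Rev. D 108, 054002 (2023).

[5] R. Terra, thesis, University of São Paulo (2024), arXiv:2404.07743.

[6] R. Terra, A. V. Giannini and F. S. Navarra, arXiv:2603.24344.

[7] F. Salazar, B. Schenke and A. Soto-Ontoso, Phys. Lett. B 827, 136952 (2022).

[8] ALICE Collaboration, arXiv:2604.07968.

[9] L. Frankfurt, M. Strikman and C. Weiss, Phys. Rev. D 83, 054012 (2011).

[10] M. Strikman, Phys. Rev. D 84, 011501 (2011), and arXiv:1112.3834; M. Azarkin, I. Dremin and M. Strikman, Phys. Lett. B 735, 244 (2014).

[11] M. L. Good and W. D. Walker, Phys. Rev. 120, 1857 (1960).

[12] L. Frankfurt, M. Strikman, D. Treleani and C. Weiss, Phys. Rev. Lett. 101, 202003 (2008).

[13] H1 Collaboration, Eur. Phys. J. C 73, 2466 (2013).

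[14] ALICE Collaboration, Eur. Phys. J. C 73, 2456 (2013); JINST 9, P11003 (2014).

[15] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge University Press, 1934).

[16] R. V. Chacon and J. B. Walsh, Séminaire de Probabilités X, 19 (1976).

[17] B. Blok, R. Segev and M. Strikman, arXiv:2212.08848; see also "Double parton interaction: the values of $\sigma_{\rm eff}$", arXiv:1909.03640.

[18] M. Strikman and D. Treleani, Phys. Rev. Lett. 88, 031801 (2002).

[19] S. G. Weber, A. Dubla, A. Andronic and A. Morsch, Eur. Phys. J. C 79, 36 (2019).

[20] L. McLerran and P. Tribedy, Nucl. Phys. A 945, 216 (2016).
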